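\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\codim}{codim}
\newcommand{\ot}{\otimes}
\newcommand{\ld}{\lambda}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
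\newcommand{\fh}{\mathfrak{h}}

\begin{document}

\begin{abstract}
Symplectic reflection algebras in characteristic $p$ are known to be
finite modules over their centers when $p$ does not divide the order of
the group. We remove this restriction on $p$ for every finite group
$G\subset\GL(V)$ without transvections, and we allow deformations of the
group action as well as of the commutator relations. Each such deformation
of $S(V)\# G$ is finite over a normal center and has PI degree $p^r|G|$,
where $2r$ is the rank of the identity component of the commutator
parameter. Its generic simple modules are free over $kG$. When $G$ has no
reflections, we also find the Goldie rank and describe the smooth locus of
the center in terms of simple modules. These results cover all rational
Cherednik algebras in all positive characteristics. An example shows that
the formula for the PI degree fails if transvections are allowed.
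\end{abstract}

\title[Centers of modular Drinfeld Hecke algebras]
{Centers of Drinfeld Hecke algebras\\ in modular characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC-Numbers: 16S80, 16R20, 20C08, 20C20}
\maketitle

\section{Introduction}

Drinfeld~\cite{Drinfeld} and Lusztig~\cite{Lusztig} introduced filtered
deformations of the skew group algebra $S(V)\# G$ of a finite linear
group. The symplectic reflection algebras and rational Cherednik algebras
of Etingof and Ginzburg~\cite{EG} belong to this family. In
characteristic $p$, the study of their representations begins with two
questions. Is the algebra a finite module over its center? If so, how
large are its simple modules?

Both questions have been answered for symplectic reflection algebras when
$p$ does not divide $|G|$. Etingof~\cite[Appendix]{BFG} proved finiteness
over the center. Brown and Changtong~\cite{BrownChangtong} found the PI
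degree, the Goldie rank, and the Azumaya locus of a rational Cherednik
algebra, and showed that its largest simple modules are free over $kG$.
Tikaradze~\cite{Tikaradze} extended their results on the PI degree and the
Azumaya locus to all symplectic reflection algebras.

Less is known in the modular setting, where $p$ divides $|G|$, although the
algebras and their representations have been studied there too
(see~\cite{BalagovicChen}, for example). The symmetrizing idempotent is
then missing, the skew group algebra has infinite global dimension, and the
cohomology of $G$ obstructs the lifting of invariants to central elements.
Norton~\cite{Norton} computed the center directly for elementary abelian
$p$-groups acting on a plane. We know of no general result. Indeed,
Etingof's question of whether filtered deformations of commutative domains
in characteristic $p$ satisfy a polynomial identity was only recently
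answered for polynomial rings in three variables~\cite{BellLi}.

In this article, we answer both questions, for every prime $p$, whenever
$G$ contains no transvections. We show that any deformation of Drinfeld's
type, Lusztig's type, or a mixture of the two is finite over a normal
center. Its PI degree is $p^r|G|$, where $2r$ is the rank of the
alternating form attached to the identity element of $G$. A group acting
on $\fh\oplus\fh^*$ contains no transvections, even if it is generated by
transvections of $\fh$. So the theorem applies to every rational Cherednik
algebra, including those of $\GL_n(\mathbb F_q)$ in defining characteristic
and of the symmetric groups $S_n$ with $p\le n$.

Our proof retains the central idea of Etingof's: obstructions to lifting
central elements are computed by the Cartier isomorphism and vanish because
their degree is too negative. Some obstructions do not vanish in the
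modular setting, and his description of the center becomes false
(Example~\ref{ex:affine}). We therefore lift central elements only after
localizing at primes of height at most one, where the group acts freely.
We then return to the original algebra by taking norms. The passage from
codimension one to the whole space is modeled on the treatment of Poisson
brackets in~\cite{EG}.

In Section~\ref{sec:algebras}, we define the algebras and remove the
diagonalizable reflections from the problem. We construct local
deformations in Section~\ref{sec:local} and find their centers in
Section~\ref{sec:obstructions}. Theorems~\ref{thm:small}
and~\ref{thm:main}, in Section~\ref{sec:center}, are the main results. In
Section~\ref{sec:transvections}, we show that the formula for the PI degree
can fail for groups containing transvections. For those groups we prove
finiteness over the center only in the case of $p$-groups, and we leave the
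remaining cases open.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$,
with $p=2$ allowed, $V$ is a $k$-vector space of finite dimension $n>0$,
and $G$ is a finite subgroup of $\GL(V)$. A {\bf reflection} is an element
$g$ whose fixed space $V^g$ is a hyperplane. It is a {\bf transvection} if
its determinant is $1$, and it is diagonalizable otherwise.

\section{Drinfeld Hecke algebras and reflections}\label{sec:algebras}

Write ${}^gv$ for the action of $g$ on $v$, and set $S=S(V)$ and
$A=S\# G$. Given bilinear maps $\kappa:V\times V\to kG$ and
$\ld:kG\times V\to kG$, with $\kappa$ alternating, let
$\cH=\cH_{\ld,\kappa}$ be the algebra generated by $V$ and $kG$ with
relations
\begin{equation}\label{relations}
 vw-wv=\kappa(v,w),\qquad gv-{}^gv\,g=\ld(g,v)
 \qquad (v,w\in V,\ g\in G).
\end{equation}
Placing $G$ in degree $0$ and $V$ in degree $1$ gives a filtration
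$F_0\subset F_1\subset\cdots$ of $\cH$. We always assume that $\cH$ is a
{\bf PBW deformation}, meaning that the natural surjection $A\to\gr\cH$ is
bijective. Drinfeld Hecke algebras are the case $\ld=0$. Since $G$ acts
faithfully, $A$ is prime, and hence so is $\cH$. We denote the center of
$\cH$ by $Z$.

Let $\kappa_a$ and $\ld_a$ be the coefficients of $a\in G$ in $\kappa$ and
$\ld$. Let $2r$ be the rank of the alternating form $\kappa_1$. We need
two of the conditions imposed by the PBW property, from Shepler and
Witherspoon~\cite[Theorem~3.1]{SW}. For all $a,g,h$ in $G$ and $u,v,w$ in
$V$,
\begin{gather}
 \ld_h(g,v)\,({}^hu-{}^gu)=\ld_h(g,u)\,({}^hv-{}^gv),\label{pbw1}\\
 \kappa_a(u,v)({}^aw-w)+\kappa_a(v,w)({}^au-u)
   +\kappa_a(w,u)({}^av-v)=0.\label{pbw2}
\end{gather}

We call $\ld$ {\bf scalar} if $\ld(g,v)$ lies in $kg$ for all $g$ in $G$
and $v$ in $V$. The next proof uses a substitution $v\mapsto v+\gamma(v)$,
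as in~\cite[Theorem~4.1]{SW}, where $\gamma$ is found by averaging over
$G$. We replace that average by a vanishing statement for group cohomology.

\begin{prop}\label{prop:normalform}
Suppose $G$ contains no transvections, and let $N=G\cap\SL(V)$. After a
change of generators that preserves $G$, the filtration, and $\kappa_1$,
the parameter $\ld$ is scalar, $\kappa$ takes values in $kN$, and
$\kappa_1$ is $G$-invariant.
\end{prop}

\begin{proof}
Let $G$ act on $\cH$ by conjugation, and let $\iota\in\Hom_k(V,\cH)$ be the
inclusion. The cocycle $c(g)=g\cdot\iota-\iota$ is given by
$c(g)(v)=\ld(g,{}^{g^{-1}}v)g^{-1}$, so it takes values in
$\Hom_k(V,kG)$. Fix $g$, and let $c_a\in V^*$ be the coefficient of $a$ in
$c(g)$. Condition~(\ref{pbw1}) with $h=ag$ gives
$$
 c_a(v)({}^au-u)=c_a(u)({}^av-v).
$$
Thus if $a\ne1$ and $c_a\ne0$, then $a$ is a reflection and $c_a$ vanishes
on $V^a$. For a reflection $s$, let $L_s\subset V^*$ be the line of forms
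vanishing on $V^s$. We have shown that $c$ takes values in the $G$-module
$V^*\oplus M$, where $M=\bigoplus_s L_s\,s$.

The module $M$ is a direct sum of modules induced from the characters
$L_s$ of the centralizers $C_G(s)$. The central element $s$ of $C_G(s)$
acts on $L_s$ by $\det(s)^{-1}\ne1$, so $H^1(C_G(s),L_s)=0$. By Shapiro's
Lemma, $H^1(G,M)=0$. Hence there is some $\gamma=\sum_s\gamma_s s$ in $M$
for which $g\cdot(\iota+\gamma)-(\iota+\gamma)$ lies in $V^*$ for all $g$.
The elements $v'=v+\gamma(v)$ therefore satisfy the second relation
in~(\ref{relations}) with a scalar parameter.

Both $\gamma_s$ and $s-1$ factor through the line $V/V^s$, so
$\gamma_s(u)({}^sv-v)=\gamma_s(v)({}^su-u)$. The terms of degree one in
$[u',v']$ thus cancel, leaving
$$
 [u',v']=\kappa(u,v)+[\gamma(u),\gamma(v)]
   +\ld(\gamma(u),v)-\ld(\gamma(v),u).
$$
A commutator in $kG$ has identity coefficient zero. Also $\ld_1(s,-)$ lies
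in $L_s$ by~(\ref{pbw1}), so the identity coefficients of the last two
terms cancel. Hence $\kappa_1$ is unchanged. Since $v'$ has the same
symbol as $v$, the new generators again present $\cH$ as a PBW deformation.
We may thus assume that $\ld$ is scalar.

Conjugating the first relation in~(\ref{relations}) now gives
$g\kappa(u,v)g^{-1}=\kappa({}^gu,{}^gv)$. In particular, $\kappa_1$ is
$G$-invariant and $\kappa_a$ is $a$-invariant. Suppose $a\ne1$ and
$\kappa_a(u,v)\ne0$. We argue as in~\cite[Section~3]{SW}.
By~(\ref{pbw2}), the image of $a-1$ is spanned by ${}^au-u$ and ${}^av-v$,
and $\kappa_a$ vanishes on $V^a\times V^a$. If $a$ were a reflection, it
would have an eigenvector $\alpha$ with eigenvalue different from $1$.
Invariance would give $\kappa_a(\alpha,V^a)=0$, and so $\kappa_a=0$. Thus
$V=V^a\oplus ku\oplus kv$, and~(\ref{pbw2}) shows that $V^a$ is the radical
of $\kappa_a$. Then $a$ preserves a nonzero alternating form on the plane
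$V/V^a$, so $\det a=1$.
\end{proof}

The group $N$ contains no reflections. We treat such groups first, and we
return to the others in Theorem~\ref{thm:main}.

\section{Local deformations}\label{sec:local}

In this section and the next, we assume that {\em $G$ contains no
reflections}. We take $\ld$ to be scalar and $\kappa_1$ to be
$G$-invariant, as we may by Proposition~\ref{prop:normalform}.

Give $S$ the Poisson bracket with $\{v,w\}=\kappa_1(v,w)$. Choose a basis
of $V$ consisting of vectors $x_i,y_i$ ($1\le i\le r$) and $u_j$
($1\le j\le n-2r$), with $\{x_i,y_i\}=-\{y_i,x_i\}=1$ and all other brackets
zero. The Poisson center of $S$ is the $G$-stable polynomial ring
$$
 P=k[x_1^p,\ldots,x_r^p,\ y_1^p,\ldots,y_r^p,\ u_1,\ldots,u_{n-2r}].
$$
Set $C=S^G$, $D=P^G$, $K=\Frac S$, and $d=p^r|G|$. Then $C$ is the center
of $A$, the $p$-th powers of elements of $C$ lie in $D$, and $A$ has rank
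$d^2$ over $D$.

The symbol $\fp$ will denote a prime ideal of $C$ of height at most one. As
a subscript on a $D$-module, it indicates localization at $D\setminus\fp$.
For a $C$-module this is the usual localization. Since $C$ and $D$ are
normal, $C_\fp$ and $D_\fp$ are fields or discrete valuation rings. Each
height one prime of $S$ lies over a height one prime of $C$, so
\begin{equation}\label{hartogs}
 S=\bigcap_\fp S_\fp\qquad\text{and}\qquad A=\bigcap_\fp A_\fp .
\end{equation}

For $g\ne1$, the elements ${}^gv-v$ generate an ideal of $S$ of height
$\codim V^g\ge2$, and so do their $p$-th powers.
By~\cite[Theorem~1.3]{CHR}, the extensions $C_\fp\subset S_\fp$ and
$D_\fp\subset P_\fp$ are therefore Galois with group $G$. We use the
following standard consequences. Both extensions are \'etale, so
derivations extend uniquely along them. Their trace maps are surjective.
Finally,
$$
 P_\fp\ot_{D_\fp}C_\fp\cong S_\fp\qquad\text{and}\qquad
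 A_\fp\cong\End_{C_\fp}(S_\fp)\cong M_{|G|}(C_\fp).
$$
Uniqueness of extension shows that the Poisson center of $C_\fp$ is
$D_\fp$.

Let $R=\bigoplus_{i\ge0}F_i\hbar^i$ be the Rees algebra of $\cH$, so that
$R/\hbar R=A$. We identify $v\in V$ with $v\hbar\in R$, so that
$[v,w]=\hbar^2\kappa(v,w)$. A bar will denote reduction modulo $\hbar$.

Let $\Sigma_m$ be the set of central elements of $R/\hbar^mR$ whose image
in $A$ lies in $C\setminus\fp$. If $a\in R$ and $\bar a\in C$, then
$\ad(a^{p^j})=(\ad a)^{p^j}$ vanishes modulo $\hbar^{p^j}$. Hence every
element of $C\setminus\fp$ has a power in the image of $\Sigma_m$. So each
of the $m$ layers of the $\hbar$-adic filtration of
$\Sigma_m^{-1}(R/\hbar^mR)$ is $A_\fp$. It follows that
$$
 \cR_\fp=\varprojlim_m\ \Sigma_m^{-1}(R/\hbar^mR)
$$
is $\hbar$-adically complete, has no $\hbar$-torsion, and satisfies
$\cR_\fp/\hbar\cR_\fp=A_\fp$. There are inclusions
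$\widehat R\subset\cR_\fp\subset\cR_{(0)}$, where $\widehat R$ is the
$\hbar$-adic completion of $R$. The grading of $R$ defines an action of
$k^\times$ on $\widehat R$ and on $\cR_{(0)}$. The weight vectors in
$\widehat R$ are the homogeneous elements of $R$.

\begin{lemma}\label{lem:intersection}
Inside $\cR_{(0)}$, we have $\widehat R=\bigcap_\fp\cR_\fp$.
\end{lemma}

\begin{proof}
If $a$ lies in the intersection, then $\bar a\in A$ by~(\ref{hartogs}).
Write $a=a_0+\hbar a'$ with $a_0\in R$. As $A_\fp$ embeds in $A_{(0)}$, we
have $\cR_\fp\cap\hbar\cR_{(0)}=\hbar\cR_\fp$. So $a'$ lies in the
intersection too, and we may iterate.
\end{proof}

Matrix units lift from $A_\fp$ to the complete ring $\cR_\fp$. Fixing such
a lift, we write
$$
 \cR_\fp=M_{|G|}(B_\fp),\qquad B_\fp/\hbar B_\fp=C_\fp ,
$$
and we identify $B_\fp$ with the scalar matrices. We call an element
{\bf $m$-central} if it is central modulo $\hbar^m$. An element of
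$\cR_\fp$ is $m$-central exactly when it is congruent modulo $\hbar^m$ to an
$m$-central element of $B_\fp$. It is then $m$-central in $\cR_{(0)}$ as
well, because modulo $\hbar^m$ the latter ring is a central localization of
the former.

\begin{lemma}\label{lem:bracket}
For $a,b$ in $B_\fp$, the commutator $[a,b]$ lies in $\hbar^2B_\fp$, and
$\hbar^{-2}[a,b]$ reduces to $\{\bar a,\bar b\}$ modulo $\hbar$.
\end{lemma}

\begin{proof}
An element of $\cR_{(0)}$ that reduces to a nonzero element of $K$ is
invertible. Let $E$ be the $k$-subalgebra of $\cR_{(0)}$ generated by $V$
and the inverses of those noncommutative polynomials in $V$ with nonzero
reduction. Then $E$ maps onto $K$. For $e,e'$ in $E$, the commutator
$[e,e']$ is divisible by $\hbar^2$, and the coefficient of $1\in G$ in the
reduction of $\hbar^{-2}[e,e']$ is $\{\bar e,\bar e'\}$. Indeed, this holds
on $V$. It extends to $E$ by the Leibniz rule, since taking the identity
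coefficient is a $K$-bimodule map $K\# G\to K$.

Choose $a_0,b_0$ in $E$ lifting $\bar a,\bar b$. Since $\bar a$ and
$\bar b$ are central in $A_{(0)}$, we have
$[a,b]\equiv[a_0,b_0]\equiv0$ modulo $\hbar^2$. So every element of
$B_\fp$ is $2$-central. In particular, $a-a_0$ commutes with $V$ modulo
$\hbar^2$. The centralizer of $V$ in $K\# G$ is $K$, so
$a=a_0+\hbar a_1+\hbar^2a_2$ with $a_1\in E$. The same holds for $b$.
Expanding, and using again that $\bar a,\bar b$ are central, we find that
$[a,b]\equiv[a_0,b_0]$ modulo $\hbar^3$. The reduction of
$\hbar^{-2}[a,b]$ lies in $C_\fp$, so it equals its own identity
coefficient, which is $\{\bar a,\bar b\}$.
\end{proof}

\section{Obstructions to lifting central elements}\label{sec:obstructions}

By Lemma~\ref{lem:bracket}, an element of $B_\fp$ is $3$-central exactly
when its reduction lies in $D_\fp$. We show next that every element of
$D_\fp$ has a central lift. The obstructions are Poisson derivations modulo
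Hamiltonian ones, and we begin with a test for their vanishing.

For a $k$-linear derivation $\xi$ of $S_\fp$ preserving the bracket, let
$I(\xi)\in S_\fp^{\,n}$ be the vector with entries
\begin{equation}\label{entries}
 \xi(u_j),\qquad \partial_{x_i}^{\,p-1}\bigl(\xi(y_i)\bigr),\qquad
 \partial_{y_i}^{\,p-1}\bigl(\xi(x_i)\bigr).
\end{equation}
The map $I$ is $P_\fp$-linear. The following lemma is a form of the Cartier
isomorphism.

\begin{lemma}\label{lem:cartier}
We have $I(\xi)=0$ if and only if $\xi=\{h,-\}$ for some $h$ in $S_\fp$.
If in addition $\xi$ is $G$-invariant, then $h$ may be chosen in $C_\fp$.
\end{lemma}

\begin{proof}
We have $\{h,y_i\}=\partial_{x_i}h$, $\{h,x_i\}=-\partial_{y_i}h$, and
$\{h,u_j\}=0$. So $I$ vanishes on Hamiltonian derivations.

Conversely, suppose $I(\xi)=0$. The identities
$\{\xi(v),w\}+\{v,\xi(w)\}=0$ for $v,w$ in $V$ imply that
$$
 \omega=\sum_i\xi(y_i)\,dx_i-\xi(x_i)\,dy_i
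$$
is closed in the de Rham complex of $S_\fp$ over $P_\fp$. This complex is
the tensor product over $k$ of $P_\fp$ with the complexes
$\bigoplus_{e<p}kz^e\to\bigoplus_{e<p}kz^e\,dz$, for $z$ among the $x_i$
and $y_i$. Its first cohomology is thus free over $P_\fp$ on the classes
$z^{p-1}dz$. Applying $\partial_z^{\,p-1}$ to the coefficient of $dz$ kills
exact forms and takes $z^{p-1}dz$ to $-1$. Hence $\omega=dh$ for some $h$,
and $\xi=\{h,-\}$.

If $\xi$ is invariant, choose $e$ in $P_\fp$ with $\sum_g{}^ge=1$, and
replace $h$ by $\sum_g{}^g(eh)$.
\end{proof}

\begin{prop}\label{prop:lift}
The center $\cZ_\fp$ of $\cR_\fp$ satisfies $\cZ_\fp/\hbar\cZ_\fp=D_\fp$.
\end{prop}

\begin{proof}
Central elements reduce into $D_\fp$ by Lemma~\ref{lem:bracket}, and
$\cZ_\fp\cap\hbar\cR_\fp=\hbar\cZ_\fp$. It remains to lift elements of
$D_\fp$.

Let $m\ge3$. Assume that for every $\fp$, each $f$ in $D_\fp$ has an
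$m$-central lift $\tilde f$ in $\cR_\fp$. This holds for $m=3$. We will
show that $\tilde f$ can be made $(m+1)$-central by adding a multiple of
$\hbar^{m-2}$. The proposition then follows by induction and completeness.

\subsection*{The obstruction}
The derivation $\hbar^{-m}\ad\tilde f$ of $\cR_\fp$ induces a derivation of
$A_\fp$, and hence of its center $C_\fp$. Let $\xi(\tilde f)$ be the unique
extension of the latter to $S_\fp$. It is $G$-invariant. Adding a multiple
of $\hbar^m$ to $\tilde f$ does not change $\xi(\tilde f)$, so we may take
$\tilde f$ in $B_\fp$. Then $\hbar^{-m}\ad\tilde f$ is a derivation of
$B_\fp$. By Lemma~\ref{lem:bracket}, $\xi(\tilde f)$ preserves the bracket
on $C_\fp$, and therefore on $S_\fp$. Define
$$
 \varphi(f)=I\bigl(\xi(\tilde f)\bigr).
$$

We check that $\varphi(f)$ does not depend on the lift. Two $m$-central
lifts in $B_\fp$ differ by $\hbar b$, where $b$ is $(m-1)$-central. So it
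suffices to show that $\xi(\hbar^{m-j}b)$ is Hamiltonian whenever
$b\in B_\fp$ is $j$-central and $2\le j\le m-1$. For $j=2$, this
derivation is $\{\bar b,-\}$. For $j\ge3$, the element $\bar b$ lies in
$D_\fp$ and has an $m$-central lift $b'$ in $B_\fp$. Then $\hbar^{m-j}b'$
is $(m+1)$-central and contributes nothing. Moreover $b-b'=\hbar b''$,
where $b''$ is $(j-1)$-central. The claim follows by induction on $j$.

Since $\xi(\tilde f\tilde f')=f\xi(\tilde f')+f'\xi(\tilde f)$, the map
$\varphi:D_\fp\to S_\fp^{\,n}$ is a derivation. It extends uniquely to a
derivation $P_\fp\to S_\fp^{\,n}$. A lift in $\cR_\fp$ also serves in
$\cR_{(0)}$, so all these maps are restrictions of the one for $\fp=(0)$.
By~(\ref{hartogs}), we conclude that
\begin{equation}\label{regular}
 \varphi(P)\subset S^{\,n}.
\end{equation}

\subsection*{Vanishing of the obstruction}
Let $\sigma$ be the automorphism of $\cR_{(0)}$, and of $K$, defined by
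$c\in k^\times$. As $\sigma(\hbar)=c\hbar$, we have
$\xi(\sigma\tilde f)=c^m\,\sigma\,\xi(\tilde f)\,\sigma^{-1}$. So the
entries of $\varphi$ are homogeneous maps on $D_{(0)}$, and by uniqueness
of extension also on $P_{(0)}$. Entries of the first kind
in~(\ref{entries}) have degree $1-m$, and the others have degree $2-m-p$.
The algebra $P$ is generated in degrees at most $p$, and $m\ge3$.
By~(\ref{regular}), the entries of the last two kinds vanish on the
generators of $P$, and so they are zero.

Let $\varphi_j$ be the entry corresponding to $u_j$. By degree again,
$\varphi_j$ vanishes on $u_1,\ldots,u_{n-2r}$. Now let $f$ be the $p$-th
power of an element of $K^G$. For every $f'$ in $D_{(0)}$, antisymmetry of
the commutator gives
$$
 \xi(\tilde f)(f')=-\xi(\tilde f')(f)=0,
$$
since derivations kill $p$-th powers. Thus $\xi(\tilde f)$ vanishes on the
field $D_{(0)}$ and on its separable extension $P_{(0)}$, which contains
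$u_j$. So $\varphi_j$ vanishes on $(K^G)^p=(K^p)^G$. It then vanishes on
the separable extension $K^p$, which contains each $x_i^p$ and $y_i^p$.
Therefore $\varphi=0$.

By Lemma~\ref{lem:cartier}, $\xi(\tilde f)=\{h,-\}$ for some $h$ in
$C_\fp$. Take $\tilde f$ in $B_\fp$, and lift $h$ to $\tilde h$ in $B_\fp$.
By Lemma~\ref{lem:bracket}, $\tilde f-\hbar^{m-2}\tilde h$ is an
$(m+1)$-central lift of $f$.
\end{proof}

The local algebras thus resemble the Frobenius-constant quantizations of
Bezrukavnikov and Kaledin~\cite{BK}. They share the following property with
those quantizations.

\begin{cor}\label{cor:local}
The algebra $\cR_\fp$ is free of rank $d^2$ over $\cZ_\fp$, and any basis is
also a basis of $\cR_{(0)}$ over $\cZ_{(0)}$. Moreover,
$\cR_\fp[\hbar^{-1}]$ is an Azumaya algebra over $\cZ_\fp[\hbar^{-1}]$.
\end{cor}

\begin{proof}
The $D_\fp$-module $A_\fp$ is finitely generated and torsion-free, so it is
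free, of rank $d^2$. By Proposition~\ref{prop:lift} and completeness, the
bases of $\cR_\fp$ over $\cZ_\fp$ are the lifts of bases of $A_\fp$ over
$D_\fp$. This gives the first statement. Likewise, $B_\fp$ is free of
finite rank over $\cZ_\fp$.

The algebra $\End_{D_\fp}(C_\fp)$ is generated by the multiplications by
$h$ and the derivations $\{h,-\}$, for $h$ in $C_\fp$. To see this, make the
faithfully flat base change to $P_\fp$. The differentials $dh$ span
$\Omega^1_{S_\fp/k}$, so the $S_\fp$-span of these derivations contains
each $\partial_{x_i}$ and $\partial_{y_i}$. Together with $S_\fp$, these
operators generate $\End_{P_\fp}(S_\fp)$.

By Nakayama's Lemma, $\End_{\cZ_\fp}(B_\fp)$ is then generated by left
multiplications and the operators $\hbar^{-2}\ad b$. So the map
$B_\fp\ot_{\cZ_\fp}B_\fp^{\rm op}\to\End_{\cZ_\fp}(B_\fp)$ becomes
surjective when $\hbar$ is inverted. It becomes bijective because both
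sides are free of the same rank.
\end{proof}

\section{The center and the simple modules}\label{sec:center}

The central lifts just constructed depend on $\fp$, and they need not come
from $\cH$. Norms involve no choices, and they supply enough central
elements of $\cH$.

We recall some standard facts (see~\cite[Chapters I.13 and III.1]{BG}).
Suppose a prime affine $k$-algebra is a finite module of rank $d^2$ over its
center. Then its PI degree is $d$, and $d$ is the largest dimension of a
simple module. This dimension occurs exactly over the Azumaya locus, which
is open and dense. Each point of that locus carries a unique simple module.

\begin{thm}\label{thm:small}
Suppose $G$ contains no reflections. Let $\cH=\cH_{\ld,\kappa}$ be a PBW
deformation of $S(V)\# G$, with center $Z$.
\begin{enumerate}
\item The algebra $\cH$ is a finite $Z$-module of rank $(p^r|G|)^2$, and
$Z$ is a normal affine domain.
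\item The ring $P^G$ is a finite extension of $\gr Z$, and the two agree
after localization at any prime of height one.
\item Let $\fm$ be a maximal ideal of $Z$. Then $Z_\fm$ is regular if and
only if $\cH_\fm$ is Azumaya and its simple module is projective over $kG$.
In that case the simple module is free of rank $p^r$ over $kG$.
\item The Goldie rank of $\cH$ is $|G|$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T=\bigoplus_i(Z\cap F_i)\hbar^i$ be the center of $R$, so that
$T/\hbar T=\gr Z$. Since $T\subset\cZ_{(0)}$, we have
$\gr Z\subset A\cap D_{(0)}=D$.

\subsection*{Norms}
For $a$ in $\cR_{(0)}$, let $\Nm(a)\in\cZ_{(0)}$ be the determinant of left
multiplication by $a$. This map commutes with the action of $k^\times$.
Let $a_1,\ldots,a_l$ be homogeneous elements of $R$, and expand
$\Nm(c_1a_1+\cdots+c_la_l)$ as a polynomial in scalars $c_i$. Each
coefficient is a weight vector for $k^\times$. By
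Corollary~\ref{cor:local}, we may compute the determinant in a basis of
$\cR_\fp$, so each coefficient lies in every $\cZ_\fp$. By
Lemma~\ref{lem:intersection}, it lies in $\widehat R$, and hence in $T$.
Thus $\Nm(R)\subset T$.

If $a\in R$ lifts $f\in D$, then $\Nm(a)$ lifts $f^{d^2}$. Therefore
\begin{equation}\label{powers}
 f^{d^2}\in\gr Z\qquad\text{for all } f\in D.
\end{equation}
The algebra $D$ is affine and $A$ is finite over it. So $A$ is finite over
an affine subalgebra of $\gr Z$. Consequently $\gr Z$, $T$, and $Z$ are
affine, $R$ is finite over $T$, and $\cH$ is finite over $Z$.

\subsection*{Codimension one}
By~(\ref{powers}), the finite map $\Spec C\to\Spec(\gr Z)$ is bijective,
and it preserves heights. Given $\fp$, let $\fq$ be its preimage in $T$,
and let $\widehat T_\fq$ be the $\hbar$-adic completion of $T_\fq$. Again
by~(\ref{powers}), inverting $T\setminus\fq$ in $A$ yields $A_\fp$. So the
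natural map $R\ot_T\widehat T_\fq\to\cR_\fp$ is bijective on each
$\hbar$-adic layer, and hence it is an isomorphism. The center commutes
with this flat base change, so
$$
 \widehat T_\fq=\cZ_\fp .
$$
Proposition~\ref{prop:lift} now gives $T_\fq/\hbar T_\fq=D_\fp$. This
proves~(2) and shows that $T_\fq$ is regular. By Corollary~\ref{cor:local}
and faithfully flat descent, $R$ has rank $d^2$ over $T$ and
$R_\fq[\hbar^{-1}]$ is Azumaya. Since $R[\hbar^{-1}]=\cH[\hbar^{\pm1}]$,
the rank of $\cH$ over $Z$ is also $d^2$.

Let $\fa$ be a height one prime of $Z$, and put
$\fa'=T\cap\fa[\hbar^{\pm1}]$. This is a homogeneous height one prime of
the connected graded domain $T$, and it does not contain $\hbar$. The ideal
$\fa'+\hbar T$ is proper, and a prime $\fq$ minimal over it has height two.
So $\fq/\hbar T$ has height one, and $\fq$ is among the primes just
considered. We localize further at $\fa'$ and descend along
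$Z_\fa\to T_{\fa'}$ to see that $Z_\fa$ is regular and $\cH_\fa$ is Azumaya.

Choose $z_1,\ldots,z_n$ in $Z$ whose symbols form a homogeneous system of
parameters of $\gr Z$, and hence of $S$. Then $A$ is free over the
polynomial ring on these symbols, so $\cH$ is free over
$Z'=k[z_1,\ldots,z_n]$. Taking commutators with a finite generating set of
$\cH$ exhibits $Z$ as the kernel of a map between finite free
$Z'$-modules. So $Z$ is reflexive over $Z'$ and satisfies Serre's condition
$S_2$. It is regular in codimension one, and therefore normal. This
proves~(1).

\subsection*{Smooth points}
We use the purity argument familiar from the nonmodular
case~\cite{BrownChangtong,Tikaradze}. Suppose $Z_\fm$ is regular. As $\cH$
is free over $Z'$, the $Z_\fm$-module $\cH_\fm$ is maximal Cohen-Macaulay,
and hence free. The determinant of
$\cH_\fm\ot_{Z_\fm}\cH_\fm^{\rm op}\to\End_{Z_\fm}(\cH_\fm)$ lies in no
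height one prime, so it is a unit. Thus $\cH_\fm$ is Azumaya over a regular
ring, and its simple module $L$ has finite projective dimension over $\cH$.
Since $\cH$ is free over the self-injective algebra $kG$, the module $L$ is
projective over $kG$.

Conversely, suppose $\cH_\fm$ is Azumaya and $L$ is projective over $kG$.
Place $L$ in filtered degree zero. The Koszul complex
$S\ot\bigwedge^{\bullet}V\ot L$ is a finite projective resolution of $\gr L$
over $A$. So $L$ has finite projective dimension over $\cH$. As $\cH_\fm$
is free over $Z_\fm$, it has finite projective dimension over $Z_\fm$ too.
But $L$ is a direct sum of copies of $Z/\fm$, so $Z_\fm$ is regular.

We next compute the Brauer character of $L$. Let $g\ne1$ have order prime
to $p$. Since $\ld$ is scalar, $g$ acts by conjugation on
$k\oplus V\subset\cH$. Choose an eigenvector $v$ there with eigenvalue
$\zeta\ne1$. Its symbol is a nonzero vector, so $v$ is not a zero divisor in
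$\cH$. It therefore acts invertibly on the simple modules over a dense open
subset of $\Spec Z$. On such a module, $v$ carries the $\mu$-eigenspace of
$g$ isomorphically onto the $\zeta\mu$-eigenspace, so the Brauer character
vanishes at $g$. The dimensions of these eigenspaces are constant on the
connected Azumaya locus. Indeed, they are determined by the ranks of the
locally free modules $e\cH$, for idempotents $e$ in $k\langle g\rangle$.
Hence $L$ has the same Brauer character as $(kG)^{p^r}$. A projective
module is determined by its Brauer character, and~(3) follows.

\subsection*{Goldie rank}
Write $\cH\ot_Z\Frac Z=M_s(\Delta)$, with $\Delta$ a division algebra. Its
simple module has dimension $d^2/s$ over $\Frac Z$. The module
$\cH\ot_{kG}k$ has associated graded module $S$, so its rank over $Z$ is
$d^2/|G|$. Thus $s\ge|G|$. On the other hand, $R$ embeds in
$M_{|G|}(B_{(0)})$. The ring $B_{(0)}$ is a domain that is finite over its
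center, so it embeds in a division ring. Nilpotent elements of $R$, and
hence of $\cH$, therefore have index at most $|G|$. Clearing central
denominators from a nilpotent element of index $s$ in $M_s(\Delta)$ gives
$s\le|G|$.
\end{proof}

We now restore the diagonalizable reflections.

\begin{thm}\label{thm:main}
Let $G\subset\GL(V)$ be a finite group containing no transvections, and let
$\cH_{\ld,\kappa}$ be a PBW deformation of $S(V)\# G$. Let $2r$ be the rank
of $\kappa_1$. Then $\cH_{\ld,\kappa}$ is a finite module over its center,
which is a normal affine domain, and its PI degree is $p^r|G|$. Every simple
module has dimension at most $p^r|G|$. The simple modules over a dense open
subset of the spectrum of the center are free of rank $p^r$ over $kG$.
\end{thm}

\begin{proof}
Choose generators as in Proposition~\ref{prop:normalform}. Let $\cH_N$ be
the subalgebra generated by $V$ and $N=G\cap\SL(V)$, and let $Z_N$ be its
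center. Then $\cH_N$ is a PBW deformation of $S\# N$, and
$\cH=\bigoplus_{g\in G/N}\cH_N\,g$. Theorem~\ref{thm:small} applies to
$\cH_N$.

The group $G/N$ acts on $Z_N$ by conjugation. This action is faithful,
since $\gr Z_N$ has fraction field $(\Frac P)^N$. Nonzero elements of $Z_N$
are not zero divisors in $\cH_N$, so the centralizer of $Z_N$ in $\cH$ is
$\cH_N$. Hence $Z=Z_N^{G/N}$. This is a normal affine domain, over which
$Z_N$ is finite of rank $|G/N|$. So $\cH$ is finite over $Z$, of rank
$|G/N|^2(p^r|N|)^2=(p^r|G|)^2$.

Let $L$ be a simple module over a general point of $\Spec Z$. Its
composition factors over $\cH_N$ lie over smooth points of $\Spec Z_N$, so
$L$ is projective over $kN$. The group $G/N$ embeds in $k^\times$ and has
order prime to $p$, so $L$ is projective over $kG$. The Brauer character
computation in the last proof applies unchanged and shows that $L$ is free.
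\end{proof}

A symplectic reflection algebra $H_{t,c}$ has $\ld=0$ and
$\kappa_1=t\omega$, where $\omega$ is the symplectic form. The only
reflections in a symplectic group are transvections. Moreover, an element
of $\GL(\fh)$ fixes a subspace of even codimension in $\fh\oplus\fh^*$. We
obtain the following consequence.

\begin{cor}
Theorem~\ref{thm:small} holds for every symplectic reflection algebra
$H_{t,c}$ of a group $G$ without transvections. In particular, it holds for
every rational Cherednik algebra in every positive characteristic. The PI
degree is $|G|$ if $t=0$, and it is $p^{(\dim V)/2}|G|$ if $t\ne0$.
\end{cor}

In the nonmodular setting, $\gr Z$ is all of $P^G$ for symplectic
reflection algebras (see~\cite[Section~2.3]{BrownChangtong}).
Theorem~\ref{thm:small}(2) cannot be strengthened in this way.

\begin{example}\label{ex:affine}
Let $p$ be odd, and let $V$ have basis $v_1,w_1,v_2,w_2$. Let
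$G=\langle g\rangle$ act by ${}^gv_i=v_i$ and ${}^gw_i=w_i+v_i$. This group
has order $p$ and contains no reflections. Deform the action on $S$ by
sending $v_1$ to $v_1+1$, and keep the other three formulas. The new
automorphism still has order $p$. Its skew group algebra is a PBW
deformation $\cH_{\ld,0}$, whose center is the ring of invariants of the
deformed action. Here $P=S$ and $v_1\in P^G$. But no element $v_1+c$ with
$c\in k$ is central, so $v_1\notin\gr Z$.
\end{example}

\section{Groups containing transvections}\label{sec:transvections}

When $G$ contains a transvection, its action is wildly ramified in
codimension one, and the argument above does not apply. For $p$-groups,
finiteness over the center follows instead from the argument with
$p$-polynomials that Jacobson~\cite{Jacobson} used for enveloping algebras.
This recovers the finiteness statements in~\cite{Norton}, and we need it for
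our last example.

\begin{prop}\label{prop:pgroup}
If $G$ is a $p$-group, then $\cH_{\ld,\kappa}$ is a finite module over its
center.
\end{prop}

\begin{proof}
Choose a basis $v_1,\ldots,v_n$ of $V$ in which $G$ is unitriangular, so
that ${}^gv_i-v_i$ is a combination of $v_1,\ldots,v_{i-1}$. Let
$\Lambda_i$ be the subalgebra generated by $G$ and $v_1,\ldots,v_i$. Suppose
$\Lambda_{i-1}$ is finite over an affine subalgebra $Y$ that is central in
$\cH$. This holds for $\Lambda_0=kG$.

By~(\ref{relations}), the $Y$-linear operator $\ad v_i$ maps the finite
$Y$-module $M=\Lambda_{i-1}+\sum_jYv_j$ into $\Lambda_{i-1}$. As
$\End_Y(M)$ is a noetherian $Y$-module, there is a relation
$(\ad v_i)^{p^e}=\sum_{j<e}c_j(\ad v_i)^{p^j}$ on $M$, with $c_j$ in $Y$.
Then $z=v_i^{p^e}-\sum_{j<e}c_jv_i^{p^j}$ commutes with $M$, so it is
central in $\cH$. Finally, $\Lambda_i=\sum_l\Lambda_{i-1}v_i^l$ is finite
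over $Y[z]$. The result follows by induction on $i$.
\end{proof}

We close by showing that the hypothesis on transvections cannot be dropped
from Theorem~\ref{thm:main}.

\begin{example}
Let $p=3$, let $G=\langle g\rangle$ have order $3$, and let $\Lambda$ be
the commutative algebra $k[x]\ot kG$. Define a derivation $\delta$ of
$\Lambda$ by $\delta(x)=g$ and $\delta(g)=xg$. The Ore extension
$\cH'=\Lambda[y;\delta]$ is one of the algebras studied in~\cite{Norton}.
Let $\cH$ be its Ore extension by an element $w$ that commutes with
$\Lambda$ and satisfies $[w,y]=g^2$. Then $\cH$ is a PBW deformation
$\cH_{0,\kappa}$ for $V=kx\oplus ky\oplus kw$, on which $g$ acts as the
transvection $y\mapsto y-x$. Here $\kappa_1=0$, so $p^r|G|=3$.

Put $c=x^2+g$. Then $\delta(c)=0$ and $\delta^3=c\,\delta$, so
$z=y^3-cy$ is central in $\cH'$. Moreover,
$$
 [w,z]=\delta^2(g^2)-cg^2=(2+x^2g^2)-(x^2g^2+1)=1 .
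$$
The element $x^3$ is central in $\cH$ and is not nilpotent. By
Proposition~\ref{prop:pgroup}, it acts invertibly on some finite
dimensional simple $\cH$-module $L$. Let $L_0$ be a nonzero eigenspace of
$z$ in $L$. It is an $\cH'$-module on which $[x^{-1}g^{-1}y,\,g]=1$. Taking
traces shows that $3$ divides $\dim L_0$. Since $[w,z]=1$, the map
$(l_0,l_1,l_2)\mapsto l_0+wl_1+w^2l_2$ from $L_0^{\,3}$ to $L$ is
injective. So $\dim L\ge9$, and the PI degree of $\cH$ exceeds $p^r|G|$.
\end{example}

We do not know whether $\cH_{\ld,\kappa}$ is finite over its center for
every finite group $G$. A first case to consider is $\SL_2(\mathbb F_q)$
acting on its natural module.

\begin{thebibliography}{99}

\bibitem{BalagovicChen} M.\ Balagovi\'c and H.\ Chen,
Representations of rational Cherednik algebras in positive characteristic,
J.\ Pure Appl.\ Algebra 217 (2013), 716--740.

\bibitem{BellLi} J.\ Bell and B.\ Li,
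Filtered deformations of three-variable polynomial algebras,
arXiv:2609.06710.

\bibitem{BFG} R.\ Bezrukavnikov, M.\ Finkelberg, and V.\ Ginzburg,
Cherednik algebras and Hilbert schemes in characteristic $p$, with an
appendix by P.\ Etingof, Represent.\ Theory 10 (2006), 254--298.

\bibitem{BK} R.\ Bezrukavnikov and D.\ Kaledin,
Fedosov quantization in positive characteristic,
J.\ Amer.\ Math.\ Soc.\ 21 (2008), 409--438.

\bibitem{BrownChangtong} K.\ A.\ Brown and K.\ Changtong,
Symplectic reflection algebras in positive characteristic,
Proc.\ Edinb.\ Math.\ Soc.\ 53 (2010), 61--81; arXiv:0709.2338.

\bibitem{BG} K.\ A.\ Brown and K.\ R.\ Goodearl,
{\em Lectures on Algebraic Quantum Groups}, Birkh\"auser, 2002.

\bibitem{CHR} S.\ U.\ Chase, D.\ K.\ Harrison, and A.\ Rosenberg,
Galois theory and Galois cohomology of commutative rings,
Mem.\ Amer.\ Math.\ Soc.\ 52 (1965), 15--33.

\bibitem{Drinfeld} V.\ G.\ Drinfeld,
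Degenerate affine Hecke algebras and Yangians,
Funct.\ Anal.\ Appl.\ 20 (1986), 58--60.

\bibitem{EG} P.\ Etingof and V.\ Ginzburg,
Symplectic reflection algebras, Calogero-Moser space, and deformed
Harish-Chandra homomorphism, Invent.\ Math.\ 147 (2002), 243--348.

\bibitem{Jacobson} N.\ Jacobson,
A note on Lie algebras of characteristic $p$,
Amer.\ J.\ Math.\ 74 (1952), 357--359.

\bibitem{Lusztig} G.\ Lusztig,
Affine Hecke algebras and their graded version,
J.\ Amer.\ Math.\ Soc.\ 2 (1989), 599--635.

\bibitem{Norton} E.\ Norton,
Symplectic reflection algebras in positive characteristic as Ore
extensions, arXiv:1302.5411.

\bibitem{SW} A.\ V.\ Shepler and S.\ Witherspoon,
PBW deformations of skew group algebras in positive characteristic,
Algebr.\ Represent.\ Theory 18 (2015), 257--280; arXiv:1312.3616.

\bibitem{Tikaradze} A.\ Tikaradze,
On the Azumaya locus of almost commutative algebras,
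Proc.\ Amer.\ Math.\ Soc.\ 139 (2011), 1955--1960; arXiv:0912.0307.

\end{thebibliography}

\end{document}
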